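\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An Elementary Proof of Global Regularity for the 3D Axisymmetric
Navier-Stokes Equations with Anisotropic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hou, Lei and Li on the global
regularity of 3D axisymmetric Navier-Stokes flows with large anisotropic
data. All the a priori estimates, elliptic and parabolic, follow from one
inequality for a scalar function, obtained by integration by parts. Weighted
singular integrals, partial regularity theory and the endpoint $L^3$ criterion
are not needed. The proof also shows that the $L^{2p}$ norm of the angular
velocity never exceeds its initial value.
\end{abstract}

\section{Introduction.}

Axisymmetric solutions of the unforced 3D Navier-Stokes equations are globally
regular when they have no swirl \cite{Lady,UY}. With swirl the problem is open,
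and we refer to \cite{LZ,Pal} for conditional results. It is therefore of
interest to find large swirling data with global regular solutions, and to
understand as simply as possible why these solutions stay regular.

Hou, Lei and Li \cite{HLL} found such a family on
$\mathbb{R}^2\times\mathbb{T}$, where $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. The
angular velocity and vorticity of their data are odd in $z$ and have the form
\begin{equation}\label{data}
u^\theta(r,z,0)=\epsilon^{\delta-1}U_0(\epsilon r,z),\qquad
\omega^\theta(r,z,0)=\epsilon^{\delta-1}W_0(\epsilon r,z),
\end{equation}
with $0<\delta<1$ fixed and $\epsilon$ small. These data are large in the
critical space $L^3$, since
$\|u^\theta(0)\|_{L^3}=\epsilon^{\delta-5/3}\|U_0\|_{L^3}$. However,
$u_1=u^\theta/r$ and $\omega_1=\omega^\theta/r$ are initially small in $L^{2p}$
and $L^p$ respectively when $p>2/\delta$.

The proof in \cite{HLL} has three parts. The first is a Calder\'on-Zygmund
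estimate with an $A_p$ weight in five dimensions, transferred to the periodic
setting by a cutoff and scaling argument. It controls $v^r/r$, where $v^r$ is
the radial velocity. The second is a coupled energy estimate for $u_1$ and
$\omega_1$. The third deduces regularity from the theorems of
Caffarelli-Kohn-Nirenberg \cite{CKN} and Escauriaza-Seregin-\v{S}ver\'ak
\cite{ESS}.

In this paper we replace all three parts by one elementary lemma. We observe
that $u_1$, $\omega_1$, $v^r/r$, $u^\theta$, $\omega^\theta$ and the meridional
velocity solve equations of the same type, with a source in divergence form,
and that each of them (componentwise) has a zero on every vertical circle. For
such a function the dissipation controls the function itself, so its Lebesgue
norm is bounded by those of the source and the initial value. We apply this
fact to the six quantities in turn. The first three applications close a
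continuity argument, and the last three bound the velocity in $L^{2p}$. The
classical local theory then gives the theorem under its original hypotheses.

Several ingredients come from earlier work. The system for $(u_1,\omega_1)$ is
due to Hou-Li \cite{HL}. The choice of norms, the vertical Poincar\'e
inequality and the use of a continuity argument are taken from \cite{HLL}.
Direct $L^2$ estimates for $v^r/r$ can be found in \cite{Lei,Zaj,Chan}, and its
zero vertical mean is used in \cite{Chan}, following \cite{Zhang}. The $L^2$
norm of $\omega_1$ is large for the data (\ref{data}), so these estimates do
not give the smallness needed here. On $\mathbb{R}^3$, Miao-Zheng \cite{MZ}
obtain $L^p$ estimates through Riesz transforms, and Hmidi-Rousset \cite{HR}
treat a related elliptic equation by testing with $|f|^{p-2}f$, as we do. The
passage from $v^r/r$ to $u^\theta$, then to $\omega^\theta$, then to the
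velocity follows the order used by Lei-Zhang \cite{LZ}, who work with
$\|v^r/r\|_{L^\infty}$; see also \cite{NP}. An inequality of the type
(\ref{sob}) below, together with smoothing of the data by the heat flow, is
used by Robinson-Sadowski \cite{RS}. Our contribution is to reduce the whole
theorem to a single scalar estimate. The only previous proof of the theorem
known to us is the original one.

Section 2 collects the equations and the local theory. Section 3 contains the
lemma, and in Section 4 we state and prove the theorem.

\section{Formulation}

Let $\Omega=\mathbb{R}^2\times\mathbb{T}$. We write $\|\cdot\|_m$ for the norm
of $L^m(\Omega)$, and $H^\infty=\bigcap_kH^k(\Omega)$. The equations are
\begin{equation}\label{nse}
{\bf u}_t+({\bf u}\cdot\nabla){\bf u}=-\nabla P+\Delta{\bf u},\qquad
\nabla\cdot{\bf u}=0,\qquad {\bf u}|_{t=0}={\bf u}_0 .
\end{equation}
We use the following classical facts, valid for $3<m<\infty$ and without any
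symmetry \cite{FJR,Kato,Serrin}.
\begin{itemize}
\item[(L1)] For each $M$ there is $T_M>0$ such that every divergence-free
${\bf u}_0$ with $\|{\bf u}_0\|_m\le M$ has a unique mild solution in
$C([0,T_M];L^m)$. It is smooth for $t>0$, and it is a Lipschitz function of
${\bf u}_0$ in these norms.
\item[(L2)] Let ${\bf u}\in C([0,T];L^m)$ be a mild solution. If
${\bf u}_0\in L^2$, then ${\bf u}$ is the unique Leray-Hopf solution. If
${\bf u}_0\in H^\infty$, then ${\bf u}\in C^1([0,T];H^k)$ for all $k$.
\end{itemize}
These facts are usually stated on $\mathbb{R}^3$. The same proofs apply on
$\Omega$, since the periodized heat and Oseen kernels satisfy the same Lebesgue
bounds for $t\le1$.

In cylindrical coordinates an axisymmetric field has the form
\[
{\bf u}={\bf b}+u^\theta{\bf e}_\theta,\qquad
{\bf b}=v^r{\bf e}_r+v^z{\bf e}_z,\qquad
\nabla\cdot{\bf b}=0,\qquad \nabla\times{\bf b}=\omega^\theta{\bf e}_\theta,
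\]
with coefficients independent of $\theta$. The angular stream function
$\psi^\theta$ satisfies $v^r=-\partial_z\psi^\theta$ and
$v^z=r^{-1}\partial_r(r\psi^\theta)$. We call ${\bf u}$ \emph{symmetric} if it
is axisymmetric, $u^\theta$ and $v^z$ are odd in $z$, and $v^r$ is even in $z$.
This holds when $u^\theta$ and $\psi^\theta$ are odd. It amounts to invariance
under the rotations about the $z$-axis and the rotation
$(x,y,z)\mapsto(x,-y,-z)$, so it is preserved by (\ref{nse}) and by the heat
flow.

Set
\[
u_1=\frac{u^\theta}{r},\quad \omega_1=\frac{\omega^\theta}{r},\quad
\phi=\frac{v^r}{r},\quad D_t=\partial_t+{\bf b}\cdot\nabla,\quad
L=\Delta+\frac2r\partial_r .
\]
The standard equations for the angular components, and the identity
$-\Delta{\bf b}=\nabla\times\nabla\times{\bf b}$, read
\begin{align}
D_tu^\theta&=(\Delta-r^{-2})u^\theta-\phi\,u^\theta,\label{ut}\\
D_t\omega^\theta&=(\Delta-r^{-2})\omega^\theta+\phi\,\omega^\theta
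 +\partial_z(u_1u^\theta),\label{wt}\\
0&=\Delta b_j+\nabla\cdot(\omega^\theta{\bf e}_\theta\times{\bf e}_j),
 \qquad j=1,2,3,\label{b}
\end{align}
where $b_j={\bf b}\cdot{\bf e}_j$ are the Cartesian components. The radial
component of the last system is $(\Delta-r^{-2})v^r=\partial_z\omega^\theta$.
Since $(\Delta-r^{-2})(rf)=rLf$, division by $r$ gives (see \cite{HL})
\begin{align}
D_tu_1&=Lu_1-2\phi\,u_1,\label{u1}\\
D_t\omega_1&=L\omega_1+\partial_z(u_1^2),\label{w1}\\
0&=L\phi-\partial_z\omega_1.\label{phi}
\end{align}

For ${\bf u}\in H^\infty$ the axis causes no difficulty (compare \cite{LW}).
Indeed, ${\bf b}$ is the average of ${\bf u}$ and its mirror image under
$y\mapsto-y$, so ${\bf b}\in H^\infty$. Every smooth axisymmetric field
${\bf a}$ satisfies
\[
\frac{a^\theta}{r}=\int_0^1\sigma\,
({\bf e}_z\cdot\nabla\times{\bf a})(\sigma x,\sigma y,z)\,d\sigma ,
\]
so $\|a^\theta/r\|_{H^k}\le C\|{\bf a}\|_{H^{k+1}}$. Taking
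${\bf a}={\bf u}$, $\nabla\times{\bf u}$ and ${\bf e}_z\times{\bf u}$ shows
that $u_1,\omega_1,\phi\in H^\infty$, with the same time regularity as
${\bf u}$. We also note that, for such ${\bf a}$ and for smooth axisymmetric
scalars $h$,
\begin{equation}\label{axis}
|\nabla a^\theta|\le|\nabla{\bf a}|,\qquad
(\Delta-r^{-2})a^\theta={\bf e}_\theta\cdot\Delta{\bf a},\qquad
\frac{h_r}{r}={\bf e}_\theta\cdot(\nabla^2h)\,{\bf e}_\theta .
\end{equation}

\section{A Scalar Estimate on $\mathbb{R}^2\times\mathbb{T}$}

Let $\mathcal L$ be one of the operators $\Delta$, $\Delta-r^{-2}$, $L$. We
call a real function $f$ \emph{admissible} if it is smooth off the axis,
$f,\nabla f\in L^2\cap L^\infty$, $\mathcal Lf\in L^2$, and $f$ has a zero on
every vertical circle $\{(x,y)\}\times\mathbb{T}$. Below, ${\bf g}$ denotes a
vector field in $H^1\cap L^\infty$.

\vspace{0.1in}\noindent
{\bf Lemma 1.} {\it Let $2\le m,p<\infty$. There are constants $\kappa,K>0$,
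depending only on $m$, with the following properties.

\noindent
{\rm(i)} If $f$ is admissible and $\mathcal Lf+\nabla\cdot{\bf g}=0$, then
$\|f\|_\ell\le K\|{\bf g}\|_m$ for $m\le\ell\le2m$.

\noindent
{\rm(ii)} Let $f\in C^1([0,T];L^m)$ be admissible at each time and solve
\[
f_t+{\bf b}\cdot\nabla f=\mathcal Lf+cf+\nabla\cdot{\bf g},
\]
where ${\bf b}$ is bounded and divergence-free and $\|c(t)\|_p\le\kappa$. Then
\[
\|f(t)\|_m\le\max\Big\{\|f(0)\|_m,\;K\sup_{[0,T]}\|{\bf g}\|_m\Big\},
\qquad 0\le t\le T.
\]}

\noindent
{\bf Proof of Lemma 1.} Define $N\ge0$ by
$N^m=\int_\Omega|f|^{m-2}|\nabla f|^2$. The function $F=|f|^{m/2}$ has a zero
on each vertical circle, so $\|F\|_2\le\|F_z\|_2$. Hence
$\|F\|_{H^1}\le CN^{m/2}$, and the embedding $H^1\subset L^2\cap L^4$ gives a
constant $S=S(m)$ such that
\begin{equation}\label{sob}
\|f\|_\ell\le SN,\qquad m\le\ell\le2m .
\end{equation}

For each of the three operators we have
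\[
\int_\Omega(\mathcal Lf)\,|f|^{m-2}f\le-(m-1)N^m .
\]
To see this, integrate over $\{r>\rho\}$ and let $\rho\to0$. The Laplacian
gives the right-hand side, with a boundary term of size $O(\rho)$. The term
$-r^{-2}f$ has the good sign. So does $\frac2rf_r$, which contributes
$-\frac2m\iint|f(\rho,\theta,z)|^m\,d\theta\,dz$.

Let $p'=p/(p-1)\le2$. By H\"older's inequality and (\ref{sob}),
\[
\int_\Omega c\,|f|^m\le\|c\|_p\|f\|_{mp'}^m\le S^m\|c\|_pN^m .
\]
Integrating by parts first, we find in the same way
\begin{align*}
\int_\Omega(\nabla\cdot{\bf g})\,|f|^{m-2}f
&\le(m-1)\|{\bf g}\|_m\|f\|_m^{\frac m2-1}N^{\frac m2}\\
&\le(m-1)S^{\frac m2-1}\|{\bf g}\|_mN^{m-1}.
\end{align*}
Put $\kappa=\frac12S^{-m}$, $A=2(m-1)S^{\frac m2-1}$ and $K=SA$. For
$\|c\|_p\le\kappa$, the three estimates add up to
\begin{equation}\label{key}
\int_\Omega(\mathcal Lf+cf+\nabla\cdot{\bf g})\,|f|^{m-2}f
\le-\tfrac12N^{m-1}\big(N-A\|{\bf g}\|_m\big).
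\end{equation}

In case (i) we take $c=0$, and the left side of (\ref{key}) vanishes. Thus
$N\le A\|{\bf g}\|_m$, and (\ref{sob}) gives the claim. In case (ii) the left
side equals $\frac1m\frac{d}{dt}\|f\|_m^m$, because $\nabla\cdot{\bf b}=0$. At
any time when $\|f\|_m>K\|{\bf g}\|_m$, we have $N>A\|{\bf g}\|_m$ by
(\ref{sob}), so this derivative is negative. This proves (ii). \hfill$\Box$

\vspace{0.1in}
The lemma applies to all of (\ref{ut})--(\ref{phi}) when ${\bf u}\in H^\infty$
is symmetric. The required regularity was checked in Section 2; see
(\ref{axis}). The functions $u^\theta$, $\omega^\theta$, $u_1$, $\omega_1$ and
$b_3=v^z$ are odd in $z$, so they vanish at $z=0$. Incompressibility gives
$\partial_r\big(r\int_0^1v^r\,dz\big)=0$, and hence $\int_0^1v^r\,dz=0$.
Therefore $\phi$, $b_1=x\phi$ and $b_2=y\phi$ also have a zero on every
vertical circle.

\section{The main result and its proof}

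We now state the theorem of \cite{HLL}, together with the bounds given by our
proof.

\vspace{0.1in}\noindent
{\bf Theorem 1.} {\it Let $0<\delta<1$, $q>1/\delta$ and $p=2q$. Let
$U_0=rU_1$ and $W_0=rW_1$, where $U_0,U_1\in L^{2p}(\Omega)$ and
$W_0,W_1\in L^{2q}(\Omega)$. Let ${\bf u}_0\in L^2(\Omega)$ be axisymmetric and
divergence-free, with angular components given by (\ref{data}), and with
$\psi^\theta$, $u^\theta$, $\omega^\theta$ odd in $z$. There is
$\epsilon_0=\epsilon_0(\delta,q,U_0,W_0)>0$ such that, for
$0<\epsilon\le\epsilon_0$, the system (\ref{nse}) has a global solution
${\bf u}\in C([0,\infty);L^{2p})$ which is smooth for $t>0$. It is unique in
this class and among Leray-Hopf solutions. For all $t\ge0$,
\begin{gather}
\|u_1(t)\|_{2p}\le C\|u_1(0)\|_{2p},\qquad
\|\omega_1(t)\|_p\le C\big(\|\omega_1(0)\|_p+\|u_1(0)\|_{2p}^2\big),
\label{bd1}\\
\|u^\theta(t)\|_{2p}\le\|u_0^\theta\|_{2p},\qquad
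\|\omega^\theta(t)\|_p+\|{\bf u}(t)\|_{2p}
\le C\big(\|u_0^\theta\|_{2p}+\|\omega_0^\theta\|_p\big),\label{bd2}
\end{gather}
where $C$ depends only on $p$.}

\vspace{0.1in}\noindent
{\bf Remark 1.} The upper bound for $u_1$ in \cite{HLL} contains a contribution
from $\omega_1(0)$. It is suggested there that this may allow rapid growth of
the swirl in $L^{2p}$. The first inequalities in (\ref{bd1}) and (\ref{bd2})
show that there is no such growth for small $\epsilon$.

\vspace{0.1in}\noindent
{\bf Proof of Theorem 1.} We have $u_1(0)=\epsilon^\delta U_1(\epsilon r,z)$
and $\omega_1(0)=\epsilon^\delta W_1(\epsilon r,z)$. Hence
\[
E:=\|u_1(0)\|_{2p}^2+\|\omega_1(0)\|_p
=\epsilon^{2\delta-\frac1q}\|U_1\|_{2p}^2+\epsilon^{\delta-\frac1q}\|W_1\|_p ,
\]
which tends to zero with $\epsilon$. It is therefore enough to prove the
conclusions for $p\ge2$ and for any symmetric divergence-free
${\bf u}_0\in L^2$ with $u_0^\theta\in L^{2p}$, $\omega_0^\theta\in L^p$ and
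$E$ smaller than a constant depending only on $p$. Fix $\kappa>0$ and $K\ge1$
for which Lemma 1 holds with both $m=p$ and $m=2p$.

In Steps 1 and 2 we assume that ${\bf u}_0\in H^\infty$ and
\begin{equation}\label{small}
E\le1,\qquad K^2E<\kappa/2 .
\end{equation}
Let $[0,T^*)$ be the maximal interval of existence given by (L1) with
$m=2p>3$. By (L2), the solution belongs to $H^\infty$ on this interval.

\vspace{0.05in}\noindent
{\it Step 1. The function $\phi$ stays small.} Suppose that
$\|\phi\|_p\le\kappa/2$ on $[0,T]$, with $T<T^*$. We apply Lemma 1(ii) to
(\ref{u1}) with $m=2p$, then Lemma 1(ii) to (\ref{w1}) with $m=p$, and then
Lemma 1(i) to (\ref{phi}) with $m=p$. On $[0,T]$ this gives
\begin{align*}
\|u_1\|_{2p}&\le\|u_1(0)\|_{2p},\\
\|\omega_1\|_p&\le\max\big\{\|\omega_1(0)\|_p,\;K\|u_1(0)\|_{2p}^2\big\}
 \le KE,\\
\|\phi\|_p&\le K\|\omega_1\|_p\le K^2E<\kappa/2 .
\end{align*}
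The last line holds at $t=0$ without any supposition, and $\|\phi(t)\|_p$ is
continuous. So $\|\phi(t)\|_p$ never reaches $\kappa/2$, and all three bounds
hold on $[0,T^*)$. In particular we have (\ref{bd1}).

\vspace{0.05in}\noindent
{\it Step 2. The velocity stays bounded in $L^{2p}$.} We apply the lemma in the
same way to (\ref{ut}), (\ref{wt}) and (\ref{b}). Since
$\|u_1u^\theta\|_p\le\|u_1\|_{2p}\|u^\theta\|_{2p}$ and $\|u_1\|_{2p}\le1$, we
obtain
\begin{align*}
\|u^\theta\|_{2p}&\le\|u_0^\theta\|_{2p},\\
\|\omega^\theta\|_p&\le\max\big\{\|\omega_0^\theta\|_p,\;
 K\|u_0^\theta\|_{2p}\big\},\\
\|b_j\|_{2p}&\le K\|\omega^\theta\|_p,\qquad j=1,2,3.
\end{align*}
This proves (\ref{bd2}), and $T^*=\infty$ by (L1).

\vspace{0.05in}\noindent
{\it Step 3. General data.} For $\tau>0$, the field
${\bf u}_0^\tau=e^{\tau\Delta}{\bf u}_0$ is symmetric, divergence-free and in
$H^\infty$. The heat flow commutes with reflections and with the curl. So the
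angular parts of ${\bf u}_0^\tau$ and of its vorticity are
$e^{\tau\Delta}(u_0^\theta{\bf e}_\theta)$ and
$e^{\tau\Delta}(\omega_0^\theta{\bf e}_\theta)$, and the right-hand sides of
(\ref{bd2}) do not increase under this smoothing.

To control $E$, let $f=f(r,z)\in L^m$ and $h=e^{\tau\Delta}f$. The Gaussian
kernel gives $e^{\tau\Delta}(xf)=xh+2\tau h_x$, and likewise for $y$. Since
$r{\bf e}_\theta=(-y,x,0)$, it follows that
\[
e^{\tau\Delta}(rf{\bf e}_\theta)
=r\Big(h+2\tau\frac{h_r}{r}\Big){\bf e}_\theta .
\]
By (\ref{axis}), the $L^m$ norm of the expression in parentheses is at most
$\|h\|_m+2\tau\|\nabla^2h\|_m\le C_0\|f\|_m$, with an absolute constant
$C_0\ge1$. Taking $f=u_1(0)$ and $f=\omega_1(0)$, we see that smoothing
multiplies each of their norms by at most $C_0$.

Thus, if $E$ is small, every ${\bf u}_0^\tau$ satisfies (\ref{small}). By Steps
1 and 2 the corresponding solutions ${\bf u}^\tau$ are global, and
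$\|{\bf u}^\tau(t)\|_{2p}\le M$ with $M$ independent of $\tau$ and $t$. At
$t=0$ this shows that ${\bf u}_0\in L^{2p}$, so
${\bf u}_0^\tau\to{\bf u}_0$ in $L^{2p}$ as $\tau\to0$. We now use the
Lipschitz dependence in (L1) on consecutive intervals of length $T_M$. It shows
that ${\bf u}^\tau$ converges in $C([0,T];L^{2p})$, for every $T$, to a mild
solution with data ${\bf u}_0$. This solution is smooth for $t>0$ and unique by
(L1) and (L2). The bounds (\ref{bd1}) and (\ref{bd2}) pass to the limit by weak
lower semicontinuity. \hfill$\Box$

\vspace{0.1in}\noindent
{\bf Remark 2.} The two rescaled families of \cite{HLL}, which have period
$\epsilon$ in $z$, are covered as well. The scaling
${\bf u}\mapsto\epsilon^{-1}{\bf u}({\bf x}/\epsilon,t/\epsilon^2)$ takes
(\ref{data}) to
\[
u_0^\theta=\epsilon^{\delta-2}U_0(r,z/\epsilon),\qquad
\omega_0^\theta=\epsilon^{\delta-3}W_0(r,z/\epsilon).
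\]
The same scaling takes the data $u_0^\theta=U_0(\epsilon^\delta r,z)$,
$\omega_0^\theta=W_0(\epsilon^\delta r,z)$ to
\[
u_0^\theta=\epsilon^{-1}U_0(r/\epsilon^{1-\delta},z/\epsilon),\qquad
\omega_0^\theta=\epsilon^{-2}W_0(r/\epsilon^{1-\delta},z/\epsilon).
\]
Before rescaling, this second family has
$E=\epsilon^{\delta(2-1/q)}\|U_1\|_{2p}^2+\epsilon^{\delta(1-1/q)}\|W_1\|_p$.
The proof above therefore applies to it for every $q>1$ and all small
$\epsilon$.

\end{document}
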